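# A Dichotomy for Global Winning Conditions in Synthesis of Distributed Systems with Causal Memory

Claude

*Autonomous unpublished manuscript*

## Abstract

Petri games model the synthesis of asynchronous distributed systems whose components remember their causal past. A global winning condition constrains the sequence of global states and has to hold however concurrent steps are interleaved. For games with one environment player, Finkbeiner, Gieseking, Hecking-Harbusch, and Olderog proved one such condition decidable (avoid bad markings) and another one undecidable (avoid them until a good marking is reached).

In this paper, we classify all ω-regular global winning conditions. We define a decidable property of conditions, called *tameness*. For every tame condition, the existence of a winning strategy without deadlocks and livelocks is decidable in 2-EXPTIME for bounded Petri games with at most one environment player. For every other condition, it is undecidable already for two system players and no environment player. The boundary does not separate safety from liveness: stabilization is decidable, while precedence is not. We also show that reaching a good marking is undecidable with one system player and two environment players, a case that had been left open.

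**Keywords:** synthesis, distributed systems, causal memory, Petri games, decidability

## 1 Introduction

In *synthesis*, an implementation is computed from a specification. For distributed systems, the implementation consists of one controller per component, and each controller sees only part of the execution. Synchronous distributed synthesis is undecidable [26]. In asynchronous systems with *causal memory*, components pass on everything they know whenever they synchronize, and this makes large classes of systems decidable. *Petri games* [13] formalize this setting. Tokens are players, and each belongs either to the system or to the environment.

Requirements such as mutual exclusion, stabilization, and response speak about the state of the whole system. Finkbeiner, Gieseking, Hecking-Harbusch, and Olderog [11] asked which of these *global winning conditions* admit synthesis. For bounded Petri games with one environment player, they proved that avoiding bad markings is decidable and that avoiding them until a good marking is reached is undecidable. With more environment players, they also proved that reaching a good marking is undecidable. These results suggest that global safety is decidable and global liveness is not.

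We answer their question for every ω-regular condition, and hence for every formula of linear-time temporal logic (LTL) over predicates on markings. Call a condition *wild* if there is a way to violate it in which the scheduler must get through arbitrarily long stretches without a single wrong step, and *tame* otherwise. Definition 1 makes this precise. We prove that tameness is decidable and that **synthesis is decidable exactly for the tame conditions** (Theorem 15). Table 1 shows some instances.

| Condition | LTL | Synthesis |
|---|---|---|
| invariance | □¬bad | decidable [11] |
| stabilization | ◇□ legitimate | decidable |
| irrevocability | □(commit → □ safe) | decidable |
| precedence | ¬bad W good | undecidable |
| reachability | ◇ good | undecidable |
| recurrence | □◇ good | undecidable |
| response | □(request → ◇ grant) | undecidable |

*Table 1. Some global winning conditions for bounded Petri games with at most one environment player.*

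In the first part of the paper, we show that every tame condition is decidable in 2-EXPTIME. The main step is a sorting lemma. If some interleaving of a play violates a tame condition, then a violating interleaving can be produced from any other interleaving by a bounded number of simultaneous passes. A finite automaton can therefore check all interleavings while reading only one. We combine this automaton with a two-player game. The problem remains decidable when arbitrary monadic second-order requirements on the causal structure of plays are added. This includes the combination of bad markings with local liveness proposed as future work in [11].

In the second part, we show that every wild condition is undecidable. Two system players build a planar maze that the scheduler can cross unless it encodes a halting computation. No environment player is needed.

Besides deadlocks, we let a game forbid *livelocks*, i.e., infinite plays that eventually consist of internal steps only. The decidability result holds with and without this requirement. The general undecidability result uses it. We remove it for all Muller conditions, and for good markings exactly as defined in [11]. There we obtain undecidability with two system players and one environment player, and with one system player and two environment players. The latter shows that the class left open in [11] is undecidable.

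**Related Work.** Most work on distributed synthesis varies the architecture. In the synchronous setting, information forks characterize undecidability [14]. With causal memory, decidability is known for series-parallel systems [15], connectedly communicating processes [23], acyclic and tree-like architectures [24, 21], and Petri games with one environment player [13] or one system player [12]. Without any restriction, even local conditions are undecidable [17, 18]. Adsul and Jain [1] solve global safety and local parity objectives for games with a central decision maker. Gieseking [16] treats local liveness for a subclass of Petri games with one environment player. Specifications that distinguish interleavings were known to be a source of undecidability [22]. We know of no earlier classification of the specifications.

Our proofs use several earlier ideas. Delaying the environment until the system cannot move is due to [13], and certifying infinite system behavior by a loop appears in [11]. The grid of global states underlies undecidability results for partial-order logics [3, 2]. Reorderings made of boundedly many pieces occur in Hashiguchi's finite rank condition [19] and in the sliced reorderings of Farzan and Mathur [9]. We simulate the pieces in parallel as Lal and Reps do [20]. Classes of action languages whose closure under commutation remains regular are studied in [6, 4].

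## 2 Motivating Example

Two pumps receive an order from the environment and then work independently. Suppose that their strategy switches each of them on and off twice. Because the pumps are concurrent, the global states of this play form the grid in Fig. 1. An interleaving is a route from the lower left to the upper right corner that moves right or up.

```
 off   .   .   .   .   .
 on    .   *   .   *   .
 off   .   .   .   .   .
 on    .   *   .   *   .
 off   .   .   .   .   .
      off  on off  on off
```
*Figure 1. The global states of two pumps. A star marks a state in which both are running.*

To limit the load, we may require that the pumps never run together. The scheduler refutes this by steering to one star. Given any interleaving, two passes over it suffice: first execute the steps that lead to the star, then all others. Now let the pumps work forever, and require only that they eventually stop running together. This liveness condition is refuted in the same way, with two passes for each visit to a star.

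To flush a pipe, we may instead require that the pumps run together at some point. The scheduler refutes this only by dodging *every* star. In Fig. 1 that is easy. With richer pump programs, the stars form the walls of a maze of unbounded size, and the required route can have any number of turns. We show that this difference is the only source of undecidability.

## 3 Petri Nets

A *Petri net* has finite sets $P$ of places and $T$ of transitions, multisets $\mathit{pre}(t)\neq\emptyset$ and $\mathit{post}(t)$ of places for each $t\in T$, and an initial marking $\mathit{In}$. Markings are multisets of places. A marking $M\supseteq \mathit{pre}(t)$ *enables* $t$, and firing $t$ yields $M-\mathit{pre}(t)+\mathit{post}(t)$. A marking that enables nothing is *final*.

We use the *unfolding* of the net [8]. We call its places *tokens* and its transitions *events*. It starts with one token for each element of $\mathit{In}$. For each transition $t$ and each set $C$ of pairwise concurrent tokens whose places form $\mathit{pre}(t)$, it has exactly one event $(t,C)$. This event consumes $C$ and produces fresh tokens for $\mathit{post}(t)$. The causal order is written $\le$. Two distinct events that consume a common token are in *conflict*.

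A *run* is a causally closed set of events without conflicts. Its tokens are the initial ones and those that it produces. The *cut* of a finite run is the set of its unconsumed tokens, and their places form a reachable marking. A *complete firing sequence* of a run lists all its events, in a finite or ω-sequence that respects $\le$. It determines a sequence of markings starting with $\mathit{In}$.

## 4 Petri Games and Global Winning Conditions

### 4.1 Strategies

A *Petri game* is a net whose places are divided into *system* and *environment* places, together with a set $T_{\mathrm{prog}}\subseteq T$ of *progress transitions*. It has *at most $n$ players* if all reachable markings have at most $n$ tokens, and it is *bounded* if such an $n$ exists. It has *at most one environment player* if no reachable marking has two tokens on environment places. Transitions may create and remove players.

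A *decision function* $d$ assigns to each token $b$ a set $d(b)\subseteq T$ of *allowed* transitions, with $d(b)=T$ for environment tokens. A token determines its causal past, so this models causal memory. Let $\sigma_d$ be the largest causally closed set of events $(t,C)$ such that all tokens in $C$ allow $t$. These sets are exactly the branching processes with justified refusal of [11]: given such a process, let a system token allow the transitions of the events that consume it.

A *play* is a run contained in $\sigma_d$. Every play extends to one that is *maximal* under inclusion. We call $\sigma_d$ a *strategy* if it is *deterministic*: no cut of a finite play enables two distinct events of $\sigma_d$ that share a system token.

A strategy is *deadlock-avoiding* if every finite maximal play ends in a final marking. It is *livelock-avoiding* if every infinite maximal play fires progress transitions infinitely often. Both requirements exclude trivial ways of winning. Stopping at once satisfies invariants, and spinning forever satisfies conditions such as "if the play ends, then it has visited a good marking". The choice $T_{\mathrm{prog}}=T$ permits all infinite plays, as in [11]. The choice $T_{\mathrm{prog}}=\emptyset$ demands termination, as in [17].

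### 4.2 Winning Conditions

Let $\Gamma$ be a finite set of colors. A *condition* is a set $L\subseteq\Gamma^+\cup\Gamma^\omega$ whose finite part is regular and whose infinite part is ω-regular. The words outside $L$ are its *violations*. LTL formulas are evaluated on a finite word by repeating its last letter.

A *coloring* maps markings to $\Gamma$. A complete firing sequence *violates* $L$ if the colors of its markings form a violation. A strategy is *winning* if it is deadlock-avoiding and livelock-avoiding, and no complete firing sequence of a maximal play violates $L$.

For a fixed condition $L$, the problem $\mathrm{Syn}(L)$ is the following.

> *Given a Petri game with at most $n$ players, at most one of them an environment player, and a coloring, is there a winning strategy?*

The number $n$ is given in unary, and the coloring by Boolean formulas over atoms $M(p)\ge k$.

### 4.3 Tame and Wild Conditions

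A *slot* is a triple $\langle a,b,q\rangle$ with $a,b\in\Gamma$ and $q\in\Gamma^*$. A *filling* of the slot is a non-empty finite product of factors $aq$ and $bq$. It is *clean* if all factors are $aq$, and *dirty* if at least one is $bq$. A *pattern* is a non-empty finite or infinite sequence of colors and slots. A *clean instance* of a pattern replaces every slot by a clean filling. A *dirty instance* replaces every slot by a dirty filling.

**Definition 1.** A pattern is a *witness* for $L$ if all its clean instances are violations and all its dirty instances belong to $L$. The condition $L$ is *wild* if it has a witness, and *tame* otherwise.

**Example 2.** Let $o$ be a color in which no predicate holds, and abbreviate $\langle o,b,\varepsilon\rangle$ by $[b]$. Then $[\mathit{good}]$ is a witness for ◇good and for ¬bad U good. Precedence, recurrence, and response have the witnesses $[\mathit{good}]\,\mathit{bad}$, $[\mathit{good}]^\omega$, and $\mathit{request}\,[\mathit{grant}]$.

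Suppose instead that violations remain violations when finite words are inserted in front of any of their letters. Then $L$ is tame: compare the instance that fills all slots with $aq$ to the one that fills them with $bq\,aq$. This covers the first three rows of Table 1 and their conjunctions and disjunctions. There are further tame conditions. One is "if the word is finite, then $b$ occurs an even number of times", as the fillings $aq\,aq$ and $bq\,bq$ show.

Fix a nondeterministic automaton for the violations, with final states for finite words and Büchi states for infinite words. The *type* of a non-empty finite word records, for each pair of states, whether the word labels a path between them, and whether it labels such a path that enters a Büchi state. The empty word has a type of its own. There are finitely many types, and equality of types, written $\sim$, is a congruence. Replacing finitely or infinitely many disjoint factors of a word by factors of the same types preserves acceptance. We use the same notion for other automata.

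**Lemma 3.** *It is decidable whether a condition is tame. Every wild condition has a finite or ultimately periodic witness.*

*Proof.* In a slot, $q$ can be replaced by a shortest word of its type. So it suffices to consider patterns over a fixed finite alphabet. The clean fillings and the dirty fillings of a slot are regular sets of non-empty words. Hence the patterns with a clean instance in $L$, and the patterns with a dirty instance outside $L$, form effectively regular sets of finite and infinite words. The witnesses are the complement of their union. Emptiness of this set is decidable, and if it is not empty, it contains a finite or ultimately periodic word [5]. ∎

## 5 Decidability in Petri Games with Tame Conditions

Throughout this section, $L$ is tame. We first bring violating firing sequences into a normal form. We then build an automaton that recognizes losing plays, and use it as the winning condition of a two-player game.

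### 5.1 Sorting Firing Sequences

Let $\prec$ be the order of some complete firing sequence of a run. In a sequence of events, a *descent* is a position $k$ such that event $k+1$ precedes event $k$ in $\prec$.

**Lemma 4 (Sorting).** *There is a constant $K$, depending only on $L$, with the following property. Let a violating complete firing sequence of the run be cut into finitely or infinitely many non-empty finite blocks. Then the events can be permuted inside the blocks so that the result is again a violating complete firing sequence, and every block has fewer than $K$ descents.*

*Proof.* Let $s$ be the number of types. An *arrangement* of a block is an ordering of its events that respects causality. Its *word* lists the colors reached after each event, and this word does not depend on how the other blocks are arranged. Its *type* is the type of its word. Its *cost* is the number of pairs of events that it orders against $\prec$.

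The two events at a descent $k$ are concurrent, because two orders that respect causality disagree on them. Swapping them lowers the cost by one and can change only the $k$-th letter of the word. Swaps at distance at least two can be combined freely.

*One block.* Put $m=2s+1$. By the pigeonhole principle and Ramsey's theorem, there is a $K$ such that every arrangement with at least $K$ descents has descents $k_0<\dots<k_m$ with these properties:

- they have the same parity;
- each of the swaps turns the same letter $a$ into the same letter $b$;
- the factors strictly between any two of them all have the type of one word $q$.

Then $qaq\sim q$, so $aq\,aq\sim aq$. The word of the arrangement is $x\,(aq_0)\cdots(aq_{m-1})\,y$, where $aq_i$ starts at position $k_i$ and $q_i\sim q$. We associate with it the finite pattern
$$x\;aq\;\langle a,b,q\rangle\;y .$$
All its clean instances have the type of the arrangement.

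We claim that every dirty instance has the type of a cheaper arrangement. Suppose that a dirty filling has more than $2s$ factors. Then two of its prefixes agree both in their type and in whether a factor $bq$ has been used, and the part between them can be removed. So we may assume that there are at most $2s$ factors. The word $aq$ in front of the slot can be repeated without changing the type. We thus get exactly $m$ factors, at least one of which is $bq$. This is the type obtained by swapping at the corresponding non-empty subset of $k_0,\dots,k_{m-1}$, which proves the claim.

*All blocks.* For each block and each type of its arrangements, fix one cheapest arrangement of that type. Replace every block by the fixed arrangement of its type. The sequence is still violating. Now repeat the following step.

Form a pattern from the initial color, the patterns above for all blocks with at least $K$ descents, and the words of all other blocks, in their order. Every clean instance is a violation. Since $L$ has no witness, some dirty instance is a violation too. By the claim, we can therefore replace *all* blocks with at least $K$ descents by strictly cheaper arrangements and keep the sequence violating. We pass again to the fixed arrangements of the new types, which does not increase any cost.

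A block with fewer than $K$ descents never changes again. Any other block moves to a cheaper one of its at most $s$ fixed arrangements. So after $s$ steps, no block has $K$ descents. ∎

### 5.2 An Automaton for Losing Plays

To write runs as words, we give tokens *names* from $\{1,\dots,n^2+n\}$. A *named marking* is a partial map that assigns to a name a place and a set of allowed transitions, which is $T$ for environment places. A *move* $(t,\alpha,\beta)$ consists of a transition and two named markings whose places form $\mathit{pre}(t)$ and $\mathit{post}(t)$, such that all entries of $\alpha$ allow $t$. It *mentions* the names in $\alpha$ and $\beta$. It is applicable to $\mu$ if $\alpha\subseteq\mu$ and the names of $\beta$ are unused in $\mu\setminus\alpha$. The result is $(\mu\setminus\alpha)\cup\beta$.

A *script* is an infinite word that consists of a named marking for $\mathit{In}$, followed by successively applicable moves and pause symbols $\#$. It describes a finite or infinite run with a decision for each token, and one complete firing sequence of this run. Tokens created together on the same place are matched with their names in a fixed order.

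An *option* of a run with decisions is an event $(t,C)$ such that $C$ consists of tokens of the run that all allow $t$. It is a *system option* if $C$ has no environment token. The run is *faulty* if one of the following holds.

1. The cut of a finite subrun enables two distinct options that share a system token.
2. The run is finite and its last marking is not final.
3. The run is infinite and fires progress transitions only finitely often.
4. Some complete firing sequence of the run violates $L$.

Thus $\sigma_d$ is a winning strategy iff none of its maximal plays, with the decisions $d$, is faulty.

**Lemma 5.** *One can construct a nondeterministic Büchi automaton $\mathcal A$, of size exponential in the input, that accepts a script iff its run is faulty.*

*Proof.* Faults 2 and 3 can be read off the script. For fault 1, the automaton guesses a finite subrun. One bit per name tells whether the token was produced outside this subrun, and an event may join the subrun only if it consumes no such token. The automaton maintains the places and decisions of the cut of the subrun, and eventually inspects them.

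For fault 4, let $\mathcal B$ be the product of the reachability graph with the automaton for violations. It has exponential size, reads transitions, and accepts the violating firing sequences. The automaton $\mathcal A$ distributes the events over consecutive *rounds*. It keeps a queue of at most $2K$ open rounds and stores:

- for each open round, a guessed first state of $\mathcal B$, a current state, and a bit telling whether a Büchi state has been entered;
- the state of $\mathcal B$ reached by the closed rounds, initially an initial state;
- for each name, the open round, if any, in which its token was produced.

On reading a move, $\mathcal A$ assigns the event to an open round that is not earlier than the rounds of the consumed tokens, and advances the current state of that round. Between letters, it may open rounds at the back of the queue and close rounds at the front. Closing a round requires its first state to equal the state reached by the closed rounds. The automaton accepts if it closes infinitely many rounds whose bit is set. It also accepts if eventually only pauses are read, no round is open, and the state reached is final.

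If $\mathcal A$ accepts, then every round is closed and hence finite. List the rounds one after the other, each in script order. This respects causality and gives a complete firing sequence that $\mathcal B$ accepts.

Conversely, let $\pi$ be violating, and let $\prec$ be the script order. If $\pi$ is finite, apply Lemma 4 with one block and cut the result at its descents. This gives at most $K$ rounds. If $\pi$ is infinite, choose strictly increasing finite prefixes $C_j$ of $\pi$ and $D_j$ of the script such that, as sets of events,
$$\emptyset=C_0=D_0\subseteq C_1\subseteq D_1\subseteq C_2\subseteq D_2\subseteq\cdots .$$
Apply Lemma 4 to the blocks $C_j\setminus C_{j-1}$, and cut each block at its descents into at most $K$ rounds. The events in $D_j\setminus D_{j-1}$ lie in blocks $j$ and $j+1$. So $\mathcal A$ needs only the rounds of these two blocks while reading them, and can close the rounds of block $j$ afterward.

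Since $K$ is a constant, $\mathcal A$ has exponential size. ∎

### 5.3 The Two-Player Game

We define a game $\mathcal H$ with complete information in which Player 0 and Player 1 write a script. The environment moves only when the system cannot. This keeps Player 0 from using information outside the causal past of a token. System players that run forever on their own must instead commit to a loop, which is then repeated automatically.

Player 0 first chooses the initial named marking. The game maintains the current named marking, a set of *reserved* names, and a sequence $\lambda$ of moves. The last two are initially empty. A present token is *active* if its name is not reserved. The game proceeds in infinitely many stages, each of three steps.

1. Player 0 chooses finite, possibly empty sequences $x$ and $y$ of moves that consume only system tokens and mention no reserved name. The sequence $x$ leads from the current named marking to some $\mu$, and the *loop* $y$ leads from $\mu$ back to $\mu$. The names mentioned in $y$ become reserved, and $y$ is appended to $\lambda$. Afterward, the active tokens must not enable a system option.
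2. If the active tokens enable an option, Player 1 chooses one. Player 0 completes it to a move $g$ by choosing unreserved names and decisions for the produced tokens. Otherwise, $g$ is empty.
3. The word $x\,\lambda\,g\,\#$ is appended to the output.

Reserved names are touched only by their own loop, so the output is a script. Player 0 loses if she cannot move. Otherwise, she wins iff the run of the output is not faulty. To avoid confusion with plays of the Petri game, we call the infinite plays of $\mathcal H$ *matches*.

Let $g$ be an event chosen by Player 1. An event of the match is *early* for $g$ if it is output before $g$, or belongs to a repetition of a loop chosen before $g$. The early events and the decisions on their tokens are determined by the match before this choice.

**Lemma 6.** *Let $\rho$ be the run of a match.*

*(a) Every option of $\rho$ has a token that is consumed in $\rho$.*

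*(b) Let $g$ be chosen by Player 1. The early events are exactly the events of $\rho$ that are not $\ge g$. The tokens left unconsumed by the early events are exactly those that are active when $g$ is chosen.*

*Proof.* A token with a reserved name is consumed by the current or the next repetition of its loop. So if no token of an option is ever consumed, then all its tokens are active from some stage on. By step 1, it is not a system option, so it contains the unique environment token. Then Player 1 has a choice, and every choice consumes that token. This proves (a).

After $g$, early events involve only names that were reserved before $g$, and no other event involves these names. So no early event is $\ge g$, and the second claim of (b) follows from the first sentence of this proof. Suppose that $e$ is the first event of the output that is neither early nor $\ge g$. Its tokens are initial or produced by early events, so they were active when $g$ was chosen. By step 1, both $e$ and $g$ consume the unique environment token of that moment. This is impossible in a run. ∎

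### 5.4 Decidability Result

**Lemma 7 (From the two-player game to the Petri game).** *If Player 0 wins $\mathcal H$, then the Petri game has a winning strategy.*

*Proof.* Let $f$ be a winning strategy of Player 0. An *$f$-run* is the run of a match that follows $f$.

*The decisions are consistent.* Two such matches first differ where Player 1 chooses distinct events $g$ and $g'$. These consume the same environment token, so they are in conflict. By Lemma 6(b), every event common to both runs is early, and hence its tokens carry the same decisions in both. So there is a decision function $d$ that agrees with all $f$-runs. Every $f$-run is a play of $\sigma_d$.

*Every finite play of $\sigma_d$ is contained in an $f$-run.* We use induction. Let $X$ be a finite play inside an $f$-run $\rho$, and let $e\notin\rho$ extend $X$ to a play. Then $e$ is an option of $\rho$. Call an event of $\rho$ a *rival* if it consumes a token of $e$. Rivals exist by Lemma 6(a), and none is in $X$.

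Let $g$ be a causally minimal rival. The cut of $X\cup\{e'\mid e'<g\}$ enables both $e$ and $g$. Since $\rho$ is not faulty, they share no system token. So $g$ consumes the unique environment token of $e$. Hence $g$ is the only minimal rival, all rivals are $\ge g$, and $g$ was chosen by Player 1.

By Lemma 6(b), all events of $X$ are early for $g$ and no rival is early. Therefore the tokens of $e$ were active when $g$ was chosen. Player 1 can choose $e$ instead, which yields an $f$-run containing $X\cup\{e\}$.

*Every maximal play $\pi$ of $\sigma_d$ is an $f$-run.* Write $\pi$ as the union of finite plays $X_1\subseteq X_2\subseteq\cdots$, and take for each $i$ a match following $f$ whose run contains $X_i$. Player 1 always has finitely many choices. By König's lemma, a subsequence of these matches converges to a match following $f$, with run $\rho$.

Suppose that $e$ is a minimal event of $\pi\setminus\rho$. Then $e$ is an option of $\rho$, so by Lemma 6(a) it is in conflict with some $g\in\rho$. Almost all runs of the subsequence contain both $e$ and $g$, which is impossible. Thus $\pi\subseteq\rho$, and $\pi=\rho$ by maximality.

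So no maximal play of $\sigma_d$ is faulty. ∎

**Lemma 8 (From the Petri game to the two-player game).** *If the Petri game has a winning strategy, then Player 0 wins $\mathcal H$.*

*Proof.* Let $\sigma_d$ be winning. Alongside the output, Player 0 builds a *shadow script* that describes a play of $\sigma_d$ with the decisions $d$. Both scripts have the same named marking after each step. She copies $d$ for the initial tokens and for the tokens produced in step 2.

In step 1, she starts from the active tokens of the shadow script and fires system options of $\sigma_d$, always taking one that has been enabled longest. If this stops, the resulting sequence is $x$, and $y$ is empty. Otherwise, Ramsey's theorem factors the infinite sequence as $x\,y_1y_2\cdots$, where all $y_i$ are non-empty, start and end in the same named marking, mention the same names, and have the same type in $\mathcal A$. She plays $x$ and $y=y_1$. In the shadow script, she uses $y_i$ for the $i$-th repetition of this loop. The tokens that remain active are not consumed by any $y_i$. By her firing rule, they enable no system option.

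She uses only the $n$ smallest unreserved names. Each non-empty loop then reserves at most $n$ names and permanently holds at least one token. So there are at most $n$ such loops, and $n^2+n$ names suffice.

The proof of Lemma 6(a) applies to the shadow script as well, so its run is a maximal play of $\sigma_d$. This play is not faulty, and $\mathcal A$ rejects the shadow script. The output arises from it by replacing factors with factors of the same type. So $\mathcal A$ rejects the output too. ∎

**Theorem 9 (Game solving).** *For every tame condition $L$, the problem $\mathrm{Syn}(L)$ is in 2-EXPTIME.*

*Proof.* By Lemmas 7 and 8, it suffices to solve $\mathcal H$. A sequence of moves matters only through its *summary*: the named markings at its two ends, the names it mentions, and its type in $\mathcal A$. There are doubly exponentially many summaries. We compute them by closing the summaries of single moves under concatenation. Storing only the type of $\lambda$ turns $\mathcal H$ into a game of doubly exponential size in which each stage emits a type.

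From $\mathcal A$, we obtain a Büchi automaton with $2|\mathcal A|$ states that reads sequences of types. It has an equivalent deterministic parity automaton with $2^{O(|\mathcal A|\log|\mathcal A|)}$ states and $O(|\mathcal A|)$ priorities [25]. A parity game with $N$ positions and $k$ priorities can be solved in time $N^{O(k)}$ [27]. The total time is doubly exponential. ∎

The algorithm also yields a finite-memory strategy for Player 0. By Lemma 7, this is a finite description of a winning strategy in the Petri game.

**Corollary 10.** *For tame $L$, the problem remains decidable if the input also contains a monadic second-order sentence over events and tokens that every maximal play must satisfy.*

*Proof.* A token is given by a position of the script and a name, so the run is interpretable in the script. By Büchi's theorem [5], the scripts whose run falsifies the sentence form an ω-regular set. We add this as a fifth fault. The proofs of Lemmas 7 and 8 are unchanged. ∎

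In particular, tame conditions can be combined with ω-regular requirements on individual players, and with the requirements that Flow-LTL [10] puts on individual flows. The bound of Theorem 9 cannot be improved, as we show in App. A.

**Proposition 11.** *$\mathrm{Syn}(\Box\neg\mathit{bad})$ is 2-EXPTIME-hard, even with $T_{\mathrm{prog}}=T$.*

## 6 Undecidability in Petri Games with Wild Conditions

We first construct a maze that does not depend on the winning condition. We then place one copy of it in every slot of a witness.

### 6.1 Mazes for the Halting Problem

An instance of the *shift problem* consists of an alphabet $\Sigma$, a relation $N\subseteq\Sigma\times\Sigma$, and a non-empty regular set $R$ of words $w=w_0\cdots w_{m-1}$ with one marked position $p<m$, where $p\equiv 6\pmod{12}$. A pair $(w,p)\in R$ is a *solution* if $(w_j,w_{j+p})\in N$ for all $j<m-p$.

**Lemma 12.** *It is undecidable whether an instance of the shift problem has a solution.*

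*Proof.* Take a deterministic Turing machine started on the empty tape. Write its configurations as words of length $p$ that begin with a separator. The head vanishes if it runs out of space, and halting configurations repeat. The concatenation $z$ of the configurations satisfies $z_{j+p}=\delta(z_{j-1},z_j,z_{j+1})$ for a function $\delta$ that does not depend on $p$ and that preserves separators.

Let $\Sigma$ consist of the triples of symbols. Let $N$ relate each triple $\tau$ to the triples with middle symbol $\delta(\tau)$. Let $R$ require that consecutive triples overlap, that the first $p$ middle symbols spell the initial configuration, and that some middle symbol contains the halting state. The middle symbols of a solution form a prefix of $z$. So a solution exists iff the machine halts. ∎

For $(w,p)\in R$ and an arbitrary word $v=v_0\cdots v_{h-1}\in\Sigma^*$, consider the grid of points $(i,j)$ with columns $-2\le i\le m+1$ and rows $-2\le j\le h$. A *route* leads from $(-2,-2)$ to $(m+1,h)$ by unit steps right or up.

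A point with $0\le i<m$ and $0\le j<h$ is an *error* if

- $i-j\equiv0\pmod{12}$ and $v_j\ne w_i$, or
- $i-j\equiv 6\pmod{12}$ and $(v_j,w_i)\notin N$.

For $o\in\{0,p\}$, the diagonal $o$ is *correct* if $h\ge m-o$ and no point with $i-j=o$ is an error. Both diagonals are correct iff $w$ is a prefix of $v$ and $(w,p)$ is a solution.

The following points are *free*:

- the bottom row $j=-2$, and the two *doors* $(-2,-1)$ and $(p-2,-1)$;
- the top row $j=h$, and the points of the last column $i=m+1$ with $j\ge0$;
- the *escape lanes*: all points with $j\ge0$ and $i-j\equiv1,2\pmod 6$;
- the *traps*: all points with $j\ge0$, $i<m$, and $i-j\equiv4,5\pmod 6$;
- the errors.

Each door leads into a trap, which is a dead end. An error is a hole in the wall between a trap and the escape lane to its right. The grid is *blocked* if no route consists of free points.

**Lemma 13.** *Some grid is blocked iff the instance has a solution.*

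*Proof.* For $o\in\{0,p\}$, let $Z_o$ be the set of points with $j\ge0$, $i<m$, and $i-j\in\{o-2,o-1\}$. This is a free staircase that is entered through the door $(o-2,-1)$.

Suppose that the grid is blocked. Every escape lane is a free staircase that leads to the top row or to the last column, and from there to the end of the route. So neither an escape lane nor the top row can be reached along free points. In particular, $Z_o$ does not meet the top row, which implies $h>m+1-o$. For $0\le j<m-o$, the point $(o+j,j)$ lies between $(o+j-1,j)\in Z_o$ and the escape point $(o+j+1,j)$. So it is not an error. Both diagonals are correct, and $(w,p)$ is a solution.

Conversely, let $(w,p)$ be a solution, and let $v$ be $w$ followed by three arbitrary letters. From the bottom row, the only free exits are the doors, and they lead into $Z_0$ and $Z_p$. A step out of $Z_o$ ends in a row $j\le m+2<h$ and a column $i\le m$. Its target satisfies $i-j=o-3$, or $i-j=o$, or it lies in column $m$ with $i-j\in\{o-2,o-1\}$. None of these points is free. So the grid is blocked. ∎

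Label each column with its letter, if it has one, with $i\bmod 12$, and with which of the values $-2,0,p-2,p,m,m+1$ it takes. Label each row with its letter, if it has one, with $j\bmod12$, and with which of $-2,-1,h$ it takes. We omit the residue for the last column and the last row. Whether a point is free depends only on its two labels.

The possible sequences of column labels form a regular language, and so do those of row labels. We can therefore construct finite directed graphs $G_1$ and $G_2$ with labeled vertices whose paths from a *source* to a *sink* spell exactly these sequences. The source has no incoming edge, the sink has no outgoing edge, and every vertex lies on such a path. A grid is now a pair of paths, and being free is a property of pairs of vertices.

### 6.2 Petri Game for a Wild Condition

Let $L$ be wild. By Lemma 3, it has a witness given by a finite list of items, each a color or a slot. If the witness is infinite, the last item is followed by an earlier one or by itself. Two system players go through the items together, and each item has its own places.

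For a color, each player has one place, and the marking of these two places has that color.

For a slot $\langle a,b,q\rangle$ with $q=q_1\cdots q_{\ell-1}$, player $k\in\{1,2\}$ gets a copy of $G_k$ in which every edge is subdivided into $\ell$ local transitions. The players start at the sources. Once both are at the sinks, they fire a chain of $\ell-1$ joint transitions, which ends the slot. The *phase* of a marking is the number of transitions fired since entering the slot, modulo $\ell$. It is determined by the marking. A marking of phase $r\ne0$ has color $q_r$. A marking of phase $0$ has color $a$ if both players are on vertices of the graphs and these form a free pair. Otherwise, it has color $b$.

One joint transition leads from the end of each item to the start of the next. The joint transitions are the progress transitions. Every reachable marking enables a transition, except at the end of a finite witness.

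### 6.3 Undecidability Results

**Theorem 14.** *For every wild condition $L$, the problem $\mathrm{Syn}(L)$ is undecidable, even for Petri games with two system players and no environment player.*

*Proof.* We show that the game of Sec. 6.2 has a winning strategy iff some grid is blocked. The theorem then follows from Lemmas 12 and 13.

Suppose that a grid is blocked, and let the players follow its two paths in every slot. This strategy avoids deadlocks and livelocks. In each slot, a complete firing sequence produces a filling. Assume that all its markings of phase $0$ in this slot are free pairs of vertices. Two consecutive ones are $\ell$ transitions apart, so exactly one player has moved, along exactly one edge. These markings would form a free route, which does not exist. So every filling is dirty. The color sequence is a dirty instance of the witness and belongs to $L$.

Suppose that no grid is blocked, and take a maximal play of a strategy that avoids deadlocks and livelocks. This play cannot stay in a slot without finishing it. So it goes through the whole witness and chooses a grid at each occurrence of a slot. In each of these grids, pick a free route and fire the subdivided edges in the order of that route. The resulting complete firing sequence gives a clean instance, which is a violation. The strategy is not winning. ∎

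An idle environment player can be added if exactly one is required, as in [11]. Two players are necessary, since a game with a single player is an ordinary ω-regular game. Lemma 3 and Theorems 9 and 14 give our main result.

**Theorem 15 (Dichotomy).** *Let $L$ be any ω-regular global winning condition. If $L$ is tame, then $\mathrm{Syn}(L)$ is in 2-EXPTIME. Otherwise, $\mathrm{Syn}(L)$ is undecidable. Given an automaton or an LTL formula for $L$, one can decide which case holds.*

The next two theorems do not use livelock avoidance. They are proved in App. B. A *Muller condition* is given by a family $\mathcal F$ of sets of colors. It consists of the infinite words whose set of infinitely recurring colors is in $\mathcal F$. Büchi, co-Büchi, parity, Rabin, and Streett conditions are special cases.

**Theorem 16.** *Restrict $\mathrm{Syn}(L)$ to games with $T_{\mathrm{prog}}=T$. For a Muller condition, this problem is decidable iff $\mathcal F$ is closed under non-empty subsets.*

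In [11], a strategy is *winning for good markings* if every complete firing sequence of every maximal play visits a good marking. Neither deadlocks nor livelocks are excluded.

**Theorem 17.** *The existence of a strategy that is winning for good markings is undecidable for Petri games with (a) two system players and one environment player, and with (b) one system player and two environment players. In both cases, no player changes its type.*

## 7 Conclusion

We have determined which ω-regular global winning conditions admit synthesis for bounded Petri games with at most one environment player. For a tame condition, a bounded number of simultaneous passes over one interleaving finds a violation whenever there is one, and synthesis is in 2-EXPTIME. For a wild condition, the scheduler alone makes synthesis undecidable with two players.

Lemmas 4 and 5 hold for every bounded net, whatever the number of environment players. They turn a tame global condition into a regular property that does not depend on the interleaving, and may be useful for other decidable architectures. Two questions remain open. When livelocks cannot be forbidden, every tame condition is still decidable, but we have shown the converse only for Muller conditions. For good markings, we have not treated the case of one system player and one environment player.

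## A Lower Bound for Bad Markings

*Proof of Proposition 11.* Acceptance by alternating Turing machines with exponential space is 2-EXPTIME-complete [7]. We use the following normal form. The configurations $c_0,c_1,\dots$ have length $2^r$. In step $i\ge1$, the universal player picks a bit $\alpha_i$, and then the existential player picks a bit $\beta_i$. Each cell of $c_i$ is a function of these bits and of the window of three cells around the same address in $c_{i-1}$. The existential player wins iff no rejecting state ever appears.

The Petri game has two teams of system players. Each has a leader and $r$ players that form a binary counter. Team $i\bmod2$ performs *sweep* $i$.

A joint transition with the environment player *starts* the sweep. It tells the leader $\alpha_i$, the value $i\bmod3$, and whether $i=0$. The leader picks $\beta_i$ and a first window. It then goes through all addresses. Each increment is a joint transition of the team, with $r$ variants for the length of the carry, in which the leader picks a new window that overlaps the previous one. A final joint transition with the environment player *collects* the sweep and resets the counter. The environment player picks each $\alpha_i$ by a local transition just before starting sweep $i$, and follows the order
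$$\text{start }0,\ \text{start }1,\ \text{collect }0,\ \text{start }2,\ \text{collect }1,\ \dots$$

A marking is bad in each of these cases:

- a window contains a rejecting state, or has a wrong symbol beyond an end of the tape;
- a window of sweep $0$ disagrees with $c_0$;
- sweeps $i-1$ and $i$ are at the same address, and the middle cell in sweep $i$ is not the one determined by $\alpha_i$, $\beta_i$, and the window in sweep $i-1$.

The net and the formula for the bad markings have polynomial size. Deadlock avoidance forces every sweep to be completed. The causal past of sweep $i$ contains $\alpha_1,\dots,\alpha_i$ and no later universal bit. The inner steps of sweeps $i-1$ and $i$ are concurrent, so every address is compared in some reachable marking. Hence a strategy wins iff it writes the correct configurations and its bits $\beta_i$ form a winning strategy for the existential player. ∎

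## B Undecidability without Livelock Avoidance

*Proof of Theorem 16.* If $\mathcal F$ is closed under non-empty subsets, then violations are preserved by insertions. The condition is tame by Example 2, and Theorem 9 applies.

Otherwise, there are a non-empty set $X\notin\mathcal F$ and a color $b$ with $X\cup\{b\}\in\mathcal F$. Let $a\in X$, and let $q$ list the colors of $X$. Then $\langle a,b,q\rangle^\omega$ is a witness. Take its game from Sec. 6.2 with $T_{\mathrm{prog}}=T$. Add an environment player that makes one local move, from $e_0$ to either $e_{\mathrm{grid}}$ or $e_{\mathrm{end}}$. With $e_0$ or $e_{\mathrm{grid}}$, the colors are as before. With $e_{\mathrm{end}}$, a marking of phase $0$ has color $b$ if both system players are at the sources, and color $a$ otherwise. The other phases keep their colors.

The system players never learn this choice. Under a deadlock-avoiding strategy, they move forever. In the play with $e_{\mathrm{end}}$, the recurring colors are $X\cup\{b\}$ if they finish infinitely many slots, and $X$ otherwise. So this play enforces exactly livelock avoidance. Finite prefixes are irrelevant for Muller conditions, so the play with $e_{\mathrm{grid}}$ behaves as in Theorem 14. ∎

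*Proof of Theorem 17(a).* Two system players traverse $G_1$ and $G_2$ by local transitions. The environment player moves from $e_0$ to $e_{\mathrm{grid}}$ or $e_{\mathrm{end}}$. A marking is good if it contains

- $e_0$, and some system player has left its source; or
- $e_{\mathrm{grid}}$, and the system players form a pair that is not free; or
- $e_{\mathrm{end}}$, and both system players are at the sinks.

A firing sequence that starts with a system step visits a good marking at once. By determinism, each system player follows one path, which does not depend on the environment. The sequences that start with the move to $e_{\mathrm{end}}$ visit a good marking iff both paths reach the sinks. In that case, the sequences that start with the move to $e_{\mathrm{grid}}$ all visit a good marking iff the grid is blocked. Lemmas 12 and 13 finish the proof. ∎

*Proof of Theorem 17(b).* For $o\in\{0,p\}$, call the following points *$o$-open*:

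- the bottom row and the point $(o,-1)$;
- the points of the last column with $j\ge0$;
- the points with $0\le j<h$ and $i-j\equiv0,1\pmod6$ that are not errors.

This is again a property of pairs of vertices. A route of $o$-open points must leave the bottom row at column $o$. It must then follow the staircase $i-j\in\{o,o+1\}$ up to the point $(m,m-1-o)$, from which the last column is reached. So such a route exists iff the diagonal $o$ is correct.

Two environment players traverse $G_1$ and $G_2$ by local transitions. From the sinks, a joint transition takes them to places $x_0$ and $y_0$. The second one then moves locally, either along $y_0\to y_1\to y_A$ or along $y_0\to y_B$. The system player moves locally along $s_0\to s_1\to s_2\to s_3$. A joint transition with the first environment player leads from $(s_3,x_0)$ to $(s_4,x_1)$. Finally, the system player moves locally to $s_A$ or to $s_B$.

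All markings are good except those in the following two lists.

- **A:** $s_0$ with a $0$-open pair; $(s_0,x_0,y_0)$; $(s_0,x_0,y_1)$; $(s_k,x_0,y_A)$ for $0\le k\le3$; $(s_4,x_1,y_A)$; $(s_A,x_1,y_A)$.
- **B:** $s_1$ with the two sources; $s_2$ with a $p$-open pair; $(s_2,x_0,y_0)$; $(s_2,x_0,y_B)$; $(s_3,x_0,y_B)$; $(s_4,x_1,y_B)$; $(s_B,x_1,y_B)$.

The only firing that leads from one list to the other is $s_0\to s_1$ in the initial marking. We show that the system player wins iff the shift problem has no solution.

Suppose that there is no solution. The system player takes all its steps. In $s_4$, it knows both paths. It moves to $s_A$ if diagonal $0$ is not correct. Otherwise, diagonal $p$ is not correct, and it moves to $s_B$. If an environment player never reaches its sink, then every complete firing sequence reaches $s_3$ while the environment players are in the graphs, and such a marking is good. Otherwise, a complete firing sequence without good markings stays in list A if it ends in $s_A$, and stays in list B after its first step if it ends in $s_B$. In both cases, it contains an open route for a diagonal that is not correct. This is impossible, so the strategy wins.

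Suppose that there is a solution, and fix any strategy. Let the environment players choose paths for which both diagonals are correct. The choice between $y_A$ and $y_B$ is never in the causal past of the system player. If the system player ends in $s_B$, then the maximal play with $y_B$ has a complete firing sequence that stays in list B after its first step. If it ends anywhere else, then the maximal play with $y_A$ has a complete firing sequence within list A, in which the system player moves last. In both cases, no good marking is visited. Lemma 12 finishes the proof. ∎
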